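\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand\bC{\mathbf{C}}
\newcommand\bP{\mathbf{P}}
\newcommand\bF{\mathbf{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Kos{\mathrm{Kos}}
\newcommand\Fil{\mathrm{Fil}}
\newcommand\RHom{R\mathcal{H}om}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Higher differentials in the spectrum of B-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertex operators of B-branes on submanifolds are related to Ext groups by
a spectral sequence. On every projective Calabi-Yau $n$-fold, its differential
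$d_r$ is shown to be nonzero for some brane exactly when $2\le r\le (n+1)/2$.
For coincident branes, $d_2$ is computed in all bidegrees from the field
strength of the Freed-Witten twisted bundle. For flat gauge fields the even
differentials vanish, but the odd ones need not. A boundary condition linear
in the field strength gives the spectral sequence of coincident branes in
dimension at most four, and in no higher dimension.
\end{abstract}

\section{Introduction.}

String theory and algebraic geometry often supply two ways of counting the
same states. An agreement between the two counts is most informative when the
cancellations on one side can be matched with those on the other. For open
strings in the B-model the cancellations are the differentials of a spectral
sequence, and these are the subject of this paper.

Katz and Sharpe \cite{ks,katz} compared the vertex operators between branes on
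holomorphic submanifolds with Ext groups of sheaves. In their dictionary a
bundle $E$ on $S$ describes a brane with gauge bundle $E\otimes K_S^{-1/2}$,
in accordance with the Freed-Witten anomaly \cite{fw}. The naive vertex
operators form the $E_2$ term of the local to global spectral sequence. The
differentials are attributed to the boundary condition $\theta=\bF\eta$, where
$\bF$ is the field strength, and in \cite{katz} repeated use of this condition
is said to produce the successive pages. An example with $d_2\ne0$ appears in
\cite{ks}.

Most later work concerns degeneration. Arinkin and C\u{a}ld\u{a}raru
\cite{ac} proved that the sequence for $\cO_S$ degenerates when the normal
bundle extends to the first infinitesimal neighborhood. Mladenov
\cite{ml1,ml2} proved degeneration for rational powers of the canonical bundle
of a compact K\"ahler Lagrangian. He also expressed $d_2$ for a line bundle
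through the connecting maps of $Li^*i_*E$, identified the first of these maps
(and the second when $E=\cO_S$), and asked for a description of the rest. The
derived endomorphism algebra is described by Lie-theoretic methods in
\cite{cct,yu,cg}. I know of no earlier example with $d_r\neq0$ for some
$r\ge3$.

In this paper I determine which differentials occur. Dimensions allow
$d_r\ne0$ on an $n$-fold only if $r\le(n+1)/2$. The main result,
Theorem~\ref{main}, is that \emph{each of these differentials is nonzero for
some line bundle on a submanifold of any given projective Calabi-Yau
$n$-fold}. I also compute $d_2$ for arbitrary bundles on coincident branes
(Theorem~\ref{d2}). The twist by $K_S^{-1/2}$ appears in the answer, although
it cancels from the $E_2$ term. When the twisted gauge fields are flat, all
even differentials vanish (Theorem~\ref{parity}). On the other hand every odd
$r$ with $3\le r\le(n-1)/2$ occurs with a trivial gauge bundle. It follows
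that the linear boundary condition is exact for coincident branes if $n\le4$,
which includes the threefolds of most physical interest, and that it is
insufficient on every projective Calabi-Yau manifold of higher dimension
(Corollary~\ref{linear}).

Three known ideas guide the proofs. The symmetry used in Section~3 is
worldsheet parity, familiar from orientifolds \cite{dgks}. The comparison in
Section~4 of a derived self-intersection with a thickened diagonal is
suggested by the anchor map of \cite{cct,yu}. The exceptional weights found
there are those of Bol's lemma for differential operators on $\bP^1$; see
\cite{cmz}. For other computations of Ext between determinantal modules see
\cite{km}.

\section{Open string B-model}

I begin by fixing notation. A Calabi-Yau manifold will mean a connected
projective manifold with trivial canonical bundle. In this section and the
next, $X$ can be any complex manifold of dimension $n$. Let
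$i:S\hookrightarrow X$ be a closed submanifold of codimension $c$ with normal
bundle $N$, and let $E,F$ be holomorphic vector bundles on $S$. The spectral
sequence of \cite{ks} is
\begin{equation}\label{ss}
E_2^{p,q}=H^p(S,E^*\otimes F\otimes\Lambda^qN)\ \Longrightarrow\
\Ext^{p+q}_X(i_*E,i_*F),
\end{equation}
with $d_r:E_r^{p,q}\to E_r^{p+r,q-r+1}$. In a vertex operator, $p$ is the
number of tangential fermions $\eta$ and $q$ is the number of normal fermions
$\theta$.

Suppose more generally that the branes lie on $S$ and $T$, meeting cleanly in
$Z$. Then the $E_2$ term consists of cohomology groups on $Z$ of twisted
exterior powers of $\cN=TX|_Z/(TS|_Z+TT|_Z)$ \cite{ks,cks}. So $d_r\ne0$
requires
\begin{equation}\label{bound}
r\le\dim Z,\qquad r-1\le\operatorname{rank}\cN .
\end{equation}
As $\dim Z+\operatorname{rank}\cN\le n$, this gives $r\le(n+1)/2$.

It will help to put the two ends of the string on the same footing. For
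bundles $G,F$ on $S$ write
\[
C(G,F)=i_*G\otimes^L_{\cO_X}i_*F .
\]
Duality gives $\RHom(i_*E,\cO_X)=i_*(E^*\otimes\det N)[-c]$, and hence
\begin{equation}\label{tor}
\RHom(i_*E,i_*F)=C(G,F)[-c],\qquad G=E^*\otimes\det N .
\end{equation}
Write $\cH_j$ for the cohomology sheaf of a complex in degree $-j$. Then
$\cH_jC(G,F)=G\otimes F\otimes\Lambda^jN^*$, and (\ref{ss}) is the
hypercohomology spectral sequence of $C(G,F)$, with $q=c-j$. The differential
$d_r$ raises $j$ by $r-1$. Exterior multiplication by $N^*$ on $\Lambda^jN^*$
corresponds, up to sign, to contraction on $\Lambda^qN$.

Locally, resolve $i_*G$ and $i_*F$ by Koszul complexes on the same equations
of $S$, with odd generators $e_a$ and $e_a'$. The factor $\Lambda^*N^*$ is
then the exterior algebra on the cycles
\begin{equation}\label{cycles}
e'_a-e_a .
\end{equation}

Finally, for a complex $C$ in nonpositive degrees let $C_{<m}=\tau^{>-m}C$,
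the truncation which retains $\cH_0,\dots,\cH_{m-1}$. No differential enters
$H^0(\cH_0)$. An element of this group is killed by $d_2,\dots,d_m$ if and
only if it lifts to the hypercohomology group $H^0(C_{<m})$.

\section{The Freed-Witten anomaly}

The gauge bundle of the brane $i_*E$ is the twisted bundle
\[
W_E=E\otimes(\det N)^{-1/2}.
\]
On a Calabi-Yau manifold $\det N=K_S$, so this is the twist of
\cite{ks,katz}. Let $\zeta\in H^1(S,TS\otimes N^*)$ be the class of
$0\to TS\to TX|_S\to N\to0$. Contracting it with the Atiyah class of $E$
gives the class
\[
\alpha(E)\in H^2(S,\operatorname{End}E\otimes N^*)
\]
of \cite{ac,ht}. Like the Atiyah class, it is additive under tensor products
and changes to minus its transpose under duality. Put
\[
\varphi(E)=\alpha(E)-\tfrac12\,\alpha(\det N)\,1_E .
\]
Up to normalization, $\varphi(E)$ is represented by the contraction of a
Dolbeault representative of $\zeta$ with the field strength $\bF$ of $W_E$.

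\begin{theorem}\label{d2}
For every $b\in H^p(S,E^*\otimes F\otimes\Lambda^qN)$,
\[
d_2b=\pm\tfrac12\bigl(\varphi(F)\,b+b\,\varphi(E)\bigr).
\]
Here the products are cup products in which $N^*$ is contracted with
$\Lambda^qN$, and the sign depends only on $p,q,c$.
\end{theorem}

\begin{proof}
For a bounded complex $A$ of $\cO_S$-modules, let
$\kappa_A:\cH_jA\to\cH_{j+1}A[2]$ be the connecting maps of its truncations.
They are natural in $A$ and they induce $d_2$. If $A$ and $A'$ have locally
free cohomology, the product of their truncation filtrations is the
truncation filtration of $A\otimes^LA'$. Therefore
\begin{equation}\label{leibniz}
\kappa_{A\otimes A'}=\kappa_A\otimes1+1\otimes\kappa_{A'},
\end{equation}
with the usual sign rule.

Put $A_F=Li^*i_*F$, so that $\cH_jA_F=F\otimes\Lambda^jN^*$. On $\cH_0A_F=F$
the connecting map is $\alpha(F)$, up to a universal sign. This is proved in
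\cite{ac}; here is an argument which also applies to complex manifolds. Let
$I$ be the ideal of $S$, and let $R$ be the kernel of the surjection from the
flat module $\cO_X\otimes_\bC i_*F$ onto $i_*F$. The connecting map is the
class of
\[
0\to N^*\otimes F\to R/IR\to\cO_S\otimes_\bC F\to F\to0 .
\]
Send $\sum f_k\otimes s_k\in R$ to $\sum df_k\otimes s_k$, and send
$f\otimes s\in\cO_S\otimes_\bC F$ to $f\,j^1(s)$, where $j^1$ is the first
jet. If $\sum f_ks_k=0$, then $\sum f_kj^1(s_k)=-\sum df_k|_S\otimes s_k$. So
up to sign these maps give a morphism, which is the identity on the end terms,
to
\[
0\to N^*\otimes F\to\Omega^1_X|_S\otimes F\to J^1F\to F\to0 .
\]
This is the conormal sequence spliced with the jet sequence, and it represents
$\pm\alpha(F)$.

Next, the multiplication $i_*\cO_S\otimes^Li_*F\to i_*F$ pulls back to a map
$A_{\cO}\otimes^LA_F\to A_F$, which is the exterior product on cohomology
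sheaves. Apply naturality and (\ref{leibniz}) to the summand
$\cH_jA_\cO\otimes\cH_0A_F$, which maps isomorphically onto $\cH_jA_F$. The
result is
\[
\kappa_{A_F}=\beta+\epsilon_j\,\alpha(F)\wedge{}\qquad
\text{on }F\otimes\Lambda^jN^*,
\]
where $\beta=1_F\otimes\kappa_{A_\cO}$ and the sign $\epsilon_j$ depends only
on $j$.

The projection formula can be applied at either end of the string:
\[
i_*(G\otimes A_F)\simeq C(G,F)\simeq i_*(F\otimes A_G).
\]
In the local model the left side is obtained by setting $e_a=0$, and the right
side by setting $e'_a=0$. By (\ref{cycles}), the two resulting identifications
of $\cH_j$ with $G\otimes F\otimes\Lambda^jN^*$ differ by $(-1)^j$. Since
$d_2$ changes $j$ by one, it has two expressions on
$H^p(S,G\otimes F\otimes\Lambda^jN^*)$. Up to a common sign they are
\[
\beta+\epsilon_j\,\alpha(F)\wedge{}\qquad\text{and}\qquad
-\beta-\epsilon_j\,\alpha(G)\wedge{} .
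\]
The term $\beta$ drops out of their average, leaving
$d_2=\pm\frac12(\alpha(F)-\alpha(G))\wedge{}$. Now substitute
$\alpha(G)=-\alpha(E)^t+\alpha(\det N)$.
\end{proof}

In particular $d_2=0$ if both field strengths vanish. The same is true of
every even differential. To make the hypothesis precise, cover $S$ by small
open sets carrying square roots $L_a$ of $\det N$. On overlaps choose
isomorphisms $\psi_{ab}:L_b\to L_a$ whose squares are the identity of
$\det N$. These satisfy the cocycle condition up to signs. Say that $W_E$ is
\emph{flat} if $E$ is glued from bundles $L_a\otimes_\bC V_a$ by maps
$\psi_{ab}\otimes g_{ab}$ with $g_{ab}$ locally constant. The $g_{ab}$ then
satisfy the cocycle condition up to the same signs. The basic example is a
line bundle with $E^2\simeq\det N$, for which $W_E$ is trivial.

\begin{theorem}\label{parity}
If $W_E$ and $W_F$ are flat, then $d_r=0$ in (\ref{ss}) for every even $r$.
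\end{theorem}

\begin{proof}
For a sheaf $L$ on $S$ let $B(L)$ be the bar resolution of $i_*L$, with terms
$\cO_X^{\otimes(k+1)}\otimes i_*L$, all tensor products being over $\bC$. It
is a flat resolution, and it is a $\bC$-linear functor of $L$. So $-1$ acts as
the identity on $B(L_a)\otimes_{\cO_X}B(L_a)$, and the $\psi_{ab}$ glue these
complexes to a global complex $C_0$. Exchanging the two factors is an
automorphism of $C_0$. It is the identity on $\cH_0$, because $L_a$ has rank
one, and it reverses the cycles (\ref{cycles}). Hence it acts on $\cH_j$ by
$(-1)^j$.

After refining the cover, the same $L_a$ and $\psi_{ab}$ serve for $E$ and
$F$. The bundle $G=E^*\otimes\det N$ is glued from the $L_a\otimes(V^E_a)^*$.
The spaces $(V_a^E)^*\otimes V_a^F$ form an ordinary local system
$\mathcal V$, since the signs cancel, and
$C(G,F)\simeq C_0\otimes_\bC\mathcal V$. So $C(G,F)$ also has an automorphism
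acting on $\cH_j$ by $(-1)^j$. This commutes with $d_r$, which changes $j$ by
$r-1$. For even $r$ it follows that $d_r=-d_r$.
\end{proof}

\section{Computation of the spectrum}

I now turn to the main result.

\begin{theorem}\label{main}
Let $X$ be any Calabi-Yau manifold of dimension $n$.
\begin{itemize}
\item[(a)] If $2\le r\le(n+1)/2$, there are a connected $r$-dimensional
submanifold $S\subset X$ and a line bundle $E$ on $S$ such that $d_r\neq0$ in
the spectral sequence for $\Ext^*_X(i_*E,i_*E)$.
\item[(b)] If $r$ is odd and $3\le r\le(n-1)/2$, then $S$ and $E$ can be
chosen with $E^2\simeq K_S$, so that the gauge bundle is trivial.
\end{itemize}
\end{theorem}

By (\ref{bound}) the range in (a) cannot be enlarged, and by
Theorem~\ref{parity} the oddness in (b) is necessary. The computation will be
done in projective space, in the algebraic category, and then pulled back to
$X$.

\subsection{Two models}

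Put $t=r-2$. Let $M=\bP^1\times\bP^a$ and $H=\cO(1,e)$. Let
$\Sigma\subset M$ be the zero locus of general sections $y_1,\dots,y_k$ of
$H$. Two choices of parameters are needed.
\[
\begin{array}{c|ccc|c|c}
\text{model}&e&a&k&K_\Sigma&n\\ \hline
\mathrm{I}&1&r-1&0&\cO(-2,-r)&n\ge2r-1\\
\mathrm{II}&2&2r-1&r&\cO(t,0)&n\ge2r+1
\end{array}
\]
In both, $\Sigma$ is smooth and connected of dimension $r$. Choose sections
$x_0,\dots,x_n\in H^0(M,H)$, not necessarily independent, which define an
embedding $\iota:\Sigma\hookrightarrow P=\bP^n$. In model I use the Segre
embedding followed by a linear inclusion. In model II general sections will
do, since $n\ge2\dim\Sigma+1$.

For integers $\mu_1,\mu_2$ set
\[
E=\cO(\mu_1,\mu_2),\qquad G=\cO(t-\mu_1,-\mu_2),\qquad \mu=\mu_1-\mu_2/e .
\]
Let $C=\iota_*G\otimes^L\iota_*E$, and let
$V=H^0(\cH_0C)=H^0(\Sigma,\cO(t,0))$. This is nonzero, as $t\ge0$ and $\Sigma$
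maps onto $\bP^1$.

\begin{proposition}\label{model}
In the spectral sequence of $C$, the differentials $d_2,\dots,d_{r-1}$ vanish
on $V$. If $\mu\notin\{0,1,\dots,t\}$, then $d_r$ is injective on $V$.

In model I, all differentials vanish on $V$ if $\mu\in\{0,1,\dots,t\}$. In
model I with $n=2r-1$, the groups $H^0(P,C)$ and $H^1(P,C)$ both have
dimension $\max\{0,(\mu+1)(t-\mu+1)\}$, and the other hypercohomology groups
vanish.
\end{proposition}

The proof turns survival in the spectral sequence into a question about Taylor
expansions near a diagonal.

\subsection{Sections near the diagonal}

Let $\hat M=(\bC^2\setminus0)\times(\bC^{a+1}\setminus0)$, with coordinates
$(s,z)$. Use primes for a second copy. The torus
\[
\Gamma=\{(\lambda,\nu,\lambda',\nu')\in(\bC^*)^4:\
\lambda\nu^e=\lambda'\nu'^{\,e}\}
\]
acts on $\hat M\times\hat M$ by scaling $s,z,s',z'$. The quotient $Y$ is the
$\bC^*$-bundle over $M\times M$ of isomorphisms between the two pullbacks of
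$H$. On $Y$ I write $H$ for either pullback. The Lie algebra of $\Gamma$ is
spanned by the simultaneous scalings of the two copies and by
\[
D=e\sum s'_i\frac{\partial}{\partial s'_i}
-\sum z'_i\frac{\partial}{\partial z'_i}.
\]
The diagonal $\Delta\subset\hat M\times\hat M$ maps onto a copy of $M$ in $Y$.
Let $J$ be the ideal of this copy and $Y_m$ the subscheme defined by $J^m$.
Let $\cL$ be the pullback to $Y$ of $G\boxtimes E$. Its restriction to $Y_1=M$
is $\cO(t,0)$. All of these objects are equivariant for the group $SL_2$
acting on $s$ and $s'$.

The conormal bundle $\cP=J/J^2$ consists of the conormal vectors to $\Delta$
which annihilate $D$. It is therefore the kernel of
\[
(es,-z):\ \cO(-1,0)^{2}\oplus\cO(0,-1)^{a+1}\to\cO .
\]
Projection to the second summand gives an exact sequence
$0\to\cO(-2,0)\to\cP\to\cO(0,-1)^{a+1}\to0$. So $J^u/J^{u+1}=\Sym^u\cP$ has a
filtration whose quotients are sums of the line bundles
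\begin{equation}\label{pieces}
\cO(-2(u-v),-v),\qquad0\le v\le u,
\end{equation}
with a single copy for $v=0$. A line bundle whose second degree is $-v$ has no
cohomology if $1\le v\le a$. Since $a\ge r-1$, it follows that
\begin{equation}\label{p1}
H^*(M,\Sym^u\cP\otimes\cO(t,0))=H^*(\bP^1,\cO(t-2u)),\qquad0\le u\le r-1 .
\end{equation}

Let $\Pi_\mu$ be the space of polynomials in $(s,s')$ of bidegree
$(t-\mu,\mu)$. It is zero unless $\mu\in\{0,\dots,t\}$.

\begin{lemma}\label{jets}
(i) The restriction $H^0(Y_{r-1},\cL)\to H^0(M,\cO(t,0))$ is surjective.

(ii) There is an injection $H^0(Y_r,\cL)\to\Pi_\mu$. In model I it is an
isomorphism, and every element of $\Pi_\mu$ is a section of $\cL$ on all of
$Y$.
\end{lemma}

\begin{proof}
(i) As a representation of $SL_2$, the target is $\Sym^t\bC^2$. For
$1\le u\le t$, the obstruction to lifting from $Y_u$ to $Y_{u+1}$ lies in
$H^1(\bP^1,\cO(t-2u))$, by (\ref{p1}). This group is zero or irreducible of
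highest weight $2u-t-2<t$. So each restriction map is surjective on the
isotypic components of type $\Sym^t\bC^2$. Now use $t+1=r-1$.

(ii) A section on $Y_r$ lifts locally to a $\Gamma$-homogeneous function
$\tilde\Phi$ on an open subset of $\hat M\times\hat M$. Two lifts agree modulo
$I_\Delta^r$, where $I_\Delta$ is the ideal of $\Delta$. So the section has a
globally defined Taylor polynomial
\[
\Phi=\sum_{|I|+|K|<r}\Phi_{IK}(s,z)\,(s'-s)^I(z'-z)^K .
\]
This determines the section, because $\hat M\times\hat M\to Y$ is a submersion
mapping $\Delta$ onto $M$. Homogeneity under simultaneous scalings says that
$\Phi_{IK}\in H^0(M,\cO(t-|I|,-|K|))$. Hence $\Phi_{IK}=0$ unless $K=0$ and
$|I|\le t$, and $\Phi$ is a homogeneous polynomial of degree $t$ in $(s,s')$
alone.

The remaining homogeneity condition is
$D\tilde\Phi=(e\mu_1-\mu_2)\tilde\Phi=e\mu\,\tilde\Phi$. Since
$\tilde\Phi-\Phi\in I_\Delta^r$, and $D$ lowers the order of vanishing by at
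most one,
\[
\Bigl(\sum s_i'\frac{\partial}{\partial s_i'}-\mu\Bigr)\Phi\ \in\
I_\Delta^{\,r-1}=I_\Delta^{\,t+1}.
\]
The left side is a polynomial of degree $t$, so it is zero. Thus
$\Phi\in\Pi_\mu$.

If $e=1$, the character $\lambda^{t-\mu}\lambda'^{\,\mu}$ agrees on $\Gamma$
with the character
$\lambda^{t-\mu_1}\nu^{-\mu_2}\lambda'^{\,\mu_1}\nu'^{\,\mu_2}$ which defines
$\cL$. So every element of $\Pi_\mu$ is a global section of $\cL$, and it is
its own Taylor polynomial.
\end{proof}

\subsection{Comparison with the spectral sequence}

\begin{lemma}\label{compare}
There are maps
\[
H^0(Y,\cL)\to H^0(P,C),\qquad H^*(Y_m,\cL)\to H^*(P,C_{<m}),
\]
compatible with restriction and truncation. For $m=1$ the second is
restriction from $M$ to $\Sigma$. For $1\le m\le r$ it is surjective in degree
zero, and in model I it is an isomorphism in all degrees.
\end{lemma}

\begin{proof}
On $Y$, consider the following collections of sections of $H$:
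\[
y=(y_1,\dots,y_k),\qquad
\sigma=(x'_0-x_0,\dots,x'_n-x_n,\ y_1'-y_1,\dots,y'_k-y_k).
\]
Let $\cK=\Kos(\sigma)\otimes\Kos(y)$ be their Koszul complex.

\emph{Step 1: $\cK\otimes\cL$ computes $C$.} The $y_i$ and $y'_i$ form a
regular sequence which cuts out the part $Y_\Sigma$ of $Y$ over
$\Sigma\times\Sigma$. So $\cK$ is quasi-isomorphic to the Koszul complex of
the $x'_j-x_j$ on $Y_\Sigma$. Let $Y_P\to P\times P$ be the bundle of
isomorphisms between the two pullbacks of $\cO(1)$. On $Y_P$ the $x_j'-x_j$
vanish transversally along a copy of the diagonal $\Delta_P$. The projection
$Y_P\to P\times P$ is flat and affine, and its restriction to
$\Sigma\times\Sigma$ is $Y_\Sigma$. By base change, the direct image of
$\cK\otimes\cL$ on $\Sigma\times\Sigma$ is
$L(\iota\times\iota)^*\cO_{\Delta_P}\otimes(G\boxtimes E)$. The direct image
of this on $P$ is $C$. All the cohomology sheaves live on the diagonal copy of
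$\Sigma$, which embeds in $P$, so these direct images commute with truncation.

\emph{Step 2: a model for the truncations.} The components of $\sigma$ vanish
on $M$. So $\Kos(\sigma)$ has subcomplexes $\Fil^m$, obtained by multiplying
the term of degree $-j$ by $J^{m-j}$, where $J^u=\cO_Y$ for $u\le0$. Tensor
these with $\Kos(y)$. I claim that
\begin{equation}\label{trunc}
\cK/\Fil^m\simeq\cK_{<m}.
\end{equation}
Both sides are exact away from the diagonal copy of $\Sigma$. At a point of
$\Sigma$, the normal space to $M$ in $Y$ is a tangent space of the punctured
cone over $(M,H)$. The differential of $\sigma$ on it is the differential of
the map $(x,y)$ on this cone. That differential is injective, since the kernel
of $dy$ is tangent to the cone over $\Sigma$, which $x$ immerses. So the
components of $\sigma$ generate $J$ near the point.

After an invertible change of these components over the local ring, we have
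$\sigma=(\xi_1,\dots,\xi_{a+2},0,\dots,0)$. Here $\xi$ is a regular sequence
generating $J$, and the number of zeros is $n-r$. Locally, then,
\[
\cK=\bigoplus_j\Kos(\xi)\otimes\Kos(y)\otimes\Lambda^j\bC^{n-r}[j],
\]
and $\Fil^m$ induces $\Fil^{m-j}\Kos(\xi)$ on the $j$-th summand. The
associated graded of $\Kos(\xi)$ is the Koszul complex of the polynomial ring
$\cO_M[\xi]$, which is exact in positive weights. So
$\Kos(\xi)\to\Kos(\xi)/\Fil^u$ is a quasi-isomorphism for $u\ge1$, while the
quotient is zero for $u\le0$. Also $\Kos(y)$ resolves $\cO_\Sigma$ on $M$.
Thus $\cK\to\cK/\Fil^m$ is an isomorphism on $\cH_j$ for $j<m$, and the target
has no other cohomology. This proves (\ref{trunc}).

\emph{Step 3: vanishing.} The degree zero terms of $\cK\otimes\cL$ and
$(\cK/\Fil^m)\otimes\cL$ are $\cL$ and $\cL|_{Y_m}$. They are subcomplexes,
and their inclusions define the maps in the statement. Let $Q$ be the quotient
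of $(\cK/\Fil^m)\otimes\cL$ by $\cL|_{Y_m}$, with $m\le r$. Its term of degree
$-l$, where $l\ge1$, is filtered by sums of the bundles
$\Sym^u\cP\otimes\cO(t,0)\otimes H^{-l}$. Here $l=j+j'$, where $j$ and $j'$
are the degrees in $\Kos(\sigma)$ and $\Kos(y)$, so that $u+j\le r-1$ and
$j'\le k$. By (\ref{pieces}) it is filtered by the line bundles
\begin{equation}\label{lines}
\cO\bigl(t-2(u-v)-l,\ -v-el\bigr),\qquad0\le v\le u .
\end{equation}

In model I we have $l=j$ and $1\le v+l\le r-1=a$. These bundles then have no
cohomology, so $Q$ has no hypercohomology.

In model II we have $l\le2r-1=a$. The second degree in (\ref{lines}) is
negative, so $H^l$ can be nonzero only if $l=a$ and the first degree is
nonnegative. But for $l=a$ the first degree is at most $t-a<0$. So $H^l$ of
the term of degree $-l$ vanishes for every $l$, and $H^0(Q)=0$. This gives the
surjectivity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
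By Lemma~\ref{compare} with $m=1$, every element of $V$ comes from
$H^0(M,\cO(t,0))$. By Lemma~\ref{jets}(i) it lifts to $H^0(Y_{r-1},\cL)$, and
so to $H^0(C_{<r-1})$. It is therefore killed by $d_2,\dots,d_{r-1}$. If it is
also killed by $d_r$, it lifts to $H^0(C_{<r})$, which is a quotient of
$H^0(Y_r,\cL)$. When $\mu\notin\{0,\dots,t\}$ this group is zero by
Lemma~\ref{jets}(ii), so $d_r$ is injective on $V$.

In model I with $\mu\in\{0,\dots,t\}$, the space $\Pi_\mu$ maps to $H^0(P,C)$.
The composite $\Pi_\mu\to V$ sets $s'=s$ and is surjective. So all
differentials vanish on $V$.

If $n=2r-1$ in model I, the codimension is $r-1$, so $C=C_{<r}$ and
$H^*(P,C)=H^*(Y_r,\cL)$. By (\ref{p1}) this lies in degrees $0$ and $1$ and
has Euler characteristic $\sum_{u=0}^{r-1}(t-2u+1)=0$. Its degree zero part is
$\Pi_\mu$, which has the stated dimension.
\end{proof}

\subsection{Passing to a Calabi-Yau manifold}

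\begin{proof}[Proof of Theorem~\ref{main}]
Choose a very ample line bundle $h$ on $X$. General sections of $h$ give a
finite flat map $g_1:X\to P$. Let $g_2:P\to P$ square the homogeneous
coordinates, and put $g=\gamma\circ g_2\circ g_1$ with $\gamma$ a general
automorphism of $P$. Then $g^*\cO(1)=h^2$. The preimage $S=g^{-1}(\Sigma)$ is
smooth of dimension $r$ by Kleiman's transversality theorem \cite{kl}, and
connected by the Fulton-Hansen theorem \cite{fh}. Its normal bundle is the
pullback of that of $\Sigma$.

I claim that
\begin{equation}\label{summand}
K_P(\ell)\text{ is a direct summand of }g_*\cO_X
\quad\text{for }0\le2\ell\le n+1 .
\end{equation}
The trace splits $\cO_P$ off from $g_{1*}\cO_X$. Duality and the triviality of
$K_X$ give $g_{1*}\cO_X\simeq(g_{1*}\cO_X)^*\otimes K_P$, so $K_P$ is also a
summand. The polynomial ring is free over the subring generated by the squares
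of the variables, with the squarefree monomials as a basis. A basis monomial
of degree $n+1-2\ell$ gives a summand $\cO(\ell-n-1)=K_P(\ell)$ of
$g_{2*}K_P$. This proves (\ref{summand}).

Since $g$ is flat and finite,
\[
g_*\RHom_X(i_*g^*E,i_*g^*E)=\RHom_P(\iota_*E,\iota_*E)\otimes g_*\cO_X ,
\]
and $g_*$ preserves the hypercohomology spectral sequence. By (\ref{tor}) and
adjunction, the summand $K_P(\ell)$ contributes
\[
\iota_*(E^{-1}\otimes K_\Sigma\otimes H^\ell)\otimes^L\iota_*E\,[r-n].
\]
Take $\ell=r$ in model I, which is allowed since $2r\le n+1$, and take
$\ell=0$ in model II. In both cases $K_\Sigma\otimes H^\ell=\cO(t,0)$. So
\emph{the spectral sequence of $C$ is a direct summand of the sequence
(\ref{ss}) for the brane $i_*g^*E$}, with
$V\subset E_2^{0,n-r}=H^0(S,K_S)$.

For (a), use model I with $E=\cO(-1,0)$. Then $\mu=-1$, and $d_r\neq0$ by
Proposition~\ref{model}.

For (b), use model II with $E=\cO(\frac{r-1}2,1)$. Then $\mu=(r-2)/2$ is not
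an integer, so again $d_r\ne0$. Tensoring a brane with a line bundle on $X$
does not change its complex of endomorphisms, so the same holds for
$E'=g^*E\otimes h^n|_S$. Finally $E^2=K_\Sigma\otimes H$, whence
\[
(E')^2=g^*(K_\Sigma\otimes H^{n+1})=g^*\det N_{\Sigma/P}=\det N_{S/X}=K_S .
\qedhere
\]
\end{proof}

\section{Dependence on the field strength}

In model I we have $\det N_{\Sigma/P}=\cO(n-1,n+1-r)$. Modulo multiples of
$H$, the first Chern class of $W_E$ is therefore $w$ times that of
$\cO(1,0)$, where
\[
w=\mu-t/2\ \in\ r/2+\mathbf Z .
\]
Proposition~\ref{model} says that $d_r$ vanishes on $V$ for $|w|<r/2$ and is
injective on $V$ for $|w|\ge r/2$.

This can be compared with the boundary condition $\theta=\bF\eta$. Call a rule
for the differentials \emph{homogeneous} if multiplying $\bF$ by a nonzero
constant multiplies each $d_r$ by a nonzero constant. A rule in which each
page comes from one more substitution of $\theta=\bF\eta$ is homogeneous. So
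is the spectral sequence of any BRST operator $\bar\partial+A(\bF)$ in which
$A(\bF)$ removes one $\theta$ and is linear in $\bF$ and its derivatives,
because the constant can be absorbed by rescaling $\theta$.

\begin{corollary}\label{linear}
Let $X$ be a Calabi-Yau $n$-fold. If $n\le4$, the spectral sequence of any two
coincident branes is that of a BRST operator $\bar\partial+A$ with $A$ linear
in the field strengths. If $n\ge5$, no homogeneous rule gives the spectral
sequences of all line bundles on submanifolds of $X$.
\end{corollary}

\begin{proof}
If $n\le4$, then $\dim S\le2$ or $c\le1$. Let $A$ be given by the formula of
Theorem~\ref{d2} on Dolbeault forms, with signs chosen so that it anticommutes
with $\bar\partial$. It raises the form degree by two and removes one
$\theta$, so $A^2=0$. The spectral sequence of $\bar\partial+A$ has the same
$E_2$ term as (\ref{ss}), and the same $d_2$ up to signs. Neither sequence has
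room for later differentials.

If $n\ge5$, use model I with $r=3$ and $E=\cO(1,0)$, so that $w=1/2$. The line
bundle $(g^*E)^3\otimes K_S^{-1}$ has gauge bundle $W_{g^*E}^3$. With the
induced metric it has exactly three times the field strength of $g^*E$, and it
has $w=3/2$. The differential $d_3$ vanishes on $V$ for the first brane and is
injective on $V$ for the second.
\end{proof}

The discrepancy can be seen in the number of states. Let $X$ be the cyclic
triple cover of $P=\bP^{2r-1}$ branched along a general hypersurface of degree
$3r$. It is Calabi-Yau, and the covering map satisfies
$g_*\cO_X=\cO\oplus\cO(-r)\oplus\cO(-2r)$. Let $S$ be the preimage of the
Segre variety $\Sigma=\bP^1\times\bP^{r-1}$. The normal bundle of $\Sigma$ is
$N_\Sigma=\cO(2)\boxtimes T\bP^{r-1}$, and its exterior powers have no higher
cohomology by Bott's formula. So the summand $\cO$ contributes
$H^0(\Lambda^qN_\Sigma)$ to $\Ext^q$ for $0\le q\le r-1$. The summand
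$\cO(-2r)=K_P$ contributes the Serre duals of these groups, in degrees at
least $r$. The summand $\cO(-r)$ contributes $C[1-r]$. As
$\det N_\Sigma=\cO(2r-2,r)$, Proposition~\ref{model} gives
\[
\dim\Ext^{r-1}_X(i_*g^*E,i_*g^*E)=
(2r-1)\binom{2r-1}{r}+\max\Bigl\{0,\ \frac{r^2}4-w^2\Bigr\}.
\]
For $r=3$ the two branes in the proof of Corollary~\ref{linear} have $52$ and
$50$ states of degree two, although their field strengths are proportional.

Model I also shows that the power of $K_S$ in Theorem~\ref{d2} is forced. Take
$r=4$, $n=7$ and $E=\cO$. The groups $H^p(\cH_jC)=H^{p-j}(\bP^1,\cO(2-2j))$
are nonzero only at $(p,j)=(0,0),(1,1),(3,2),(4,3)$. There they are the
representations $\Sym^2\bC^2,\ \bC,\ \bC,\ \Sym^2\bC^2$ of $SL_2$. By
Proposition~\ref{model} the first group survives and $\dim H^0(P,C)=3$. So the
second supports a nonzero differential, and by equivariance this is $d_2$.
Thus every Calabi-Yau sevenfold contains a submanifold whose structure sheaf
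has $d_2\ne0$. By Theorem~\ref{d2}, $\alpha(K_S)$ then acts nontrivially on the
$E_2$ term. The formula of that theorem would therefore be false with any
other power of $K_S$ in place of $K_S^{-1/2}$.

\section{Generalizations}

If $X$ is allowed to vary, the inequalities (\ref{bound}) are the only
numerical restrictions for cleanly intersecting branes. Begin with
Theorem~\ref{main}(a) for $n=2r-1$, where both are equalities. Multiply $X$ by
an elliptic curve $A$, and multiply each of the two branes by either $\cO_A$
or the structure sheaf $\cO_o$ of the origin. The complex $\RHom$ acquires an
external factor $\cO_A$, $\cO_o$, $\cO_o[-1]$ or $\cO_o\oplus\cO_o[-1]$. By
the K\"unneth formula, the spectral sequence is tensored with a nonzero
bigraded vector space, so $d_r$ remains nonzero. The four choices raise by one,
respectively, $\dim Z$, the codimension of $Z$ in $S$, the codimension of $Z$
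in $T$, and the rank of $\cN$. Repeating them realizes every set of dimensions
which satisfies (\ref{bound}).

\section{Conclusions}

Every page of the open string spectral sequence which dimension permits is
needed, on every projective Calabi-Yau manifold. For coincident branes the
first differential is governed by the Freed-Witten twisted field strength. The
later ones are not homogeneous in it, and they can be present when it
vanishes.

Two questions remain. For flat gauge fields, Theorems~\ref{parity} and
\ref{main} decide whether $d_r$ can be nonzero except when $r$ is odd and $n$
is $2r-1$ or $2r$; I do not know the answer in those cases. Also, the results
here concern the spectral sequence for Ext. They show that a worldsheet BRST
operator which computes Ext in dimension five or more must contain terms
beyond the linear boundary condition, but I have not derived those terms from
the worldsheet.

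\end{document}
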